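# Device-independent witnesses of single-photon entanglement with local homodyne measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne witnesses of single-photon entanglement need no assumption on the dimension of the state, but they trust the detectors. We show that this trust can be removed. One detector on each output of a balanced beam splitter is not enough, because the statistics then have a local model. If each party divides its mode among sufficiently many separate homodyne detectors, however, a Bell-type inequality certifies the entanglement between the parties, without photon counting or post-selection. This is possible if and only if the overall efficiency exceeds $2/3$. For genuine entanglement among $m$ parties the exact threshold is $m/(m+1)$, and for Bell nonlocality among the detectors it is $1/2$. More generally, a state of bounded photon number becomes Bell nonlocal under splitting and homodyning exactly when its Wigner function is somewhere negative. The number of detectors is not optimized.

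## Motivations

A photon shared by two paths,

$$\tfrac1{\sqrt2}\left(|1\rangle_A|0\rangle_B+|0\rangle_A|1\rangle_B\right),\tag{1}$$

is the elementary link of many quantum repeater schemes. Morin *et al.* [1] showed how to witness its entanglement with local homodyning, whatever the dimension of the state. Their witness assumes that the devices really measure quadratures, since its CHSH value is at most about $1.8$ for this state, below the local bound. They left open the search for Bell inequalities that witness multipartite single-photon entanglement.

Related work follows three routes. The first keeps some trust in the measurements. It has produced sharper homodyne witnesses [2,3], multipartite witnesses based on photon counting [4], and steering tests, in which one side is trusted [5].

The second removes the trust by changing the measurement. Bell tests on a single photon use photon counting, together with displacements [6] or with homodyning [7]. The homodyne test of Ref. [8] discards part of the data.

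The third keeps homodyning and changes the state. Violations are known for various multiphoton states [9,10], whereas a numerical search found no CHSH violation with at most one photon per mode [10].

To our knowledge, no Bell violation without post-selection was known for one photon and homodyning alone, for any number of modes. Here we prove that such violations exist, that they certify entanglement between distant sites, and we find the exact loss that they tolerate.

## Principle

Write $X_\theta=X\cos\theta+P\sin\theta=\hat a e^{-i\theta}+\hat a^\dagger e^{i\theta}$, so that vacuum outcomes have the standard normal density $g$. A photon is shared by $m$ sites with weights $w_i>0$, $\sum_iw_i=1$. It is present with probability $\eta$, which combines the source, channel and detector efficiencies.

Each site divides its mode evenly among $n$ homodyne detectors, so there are $N=mn$ detectors in all. Detector $j$ at site $i$ receives the amplitude $c_j=\sqrt{w_i/n}$. For phases $\theta_j$, the outcomes have the density

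$$\prod_j g(x_j)\Big[1+\eta\sum_{j,l}c_jc_l\,(x_jx_l-\delta_{jl})\cos(\theta_j-\theta_l)\Big].\tag{2}$$

Each detector chooses among the $M\ge2$ phases $\varphi_k=k\pi/M$, $k=0,\dots,M-1$, and reports $f(x)$. The binning $f$ is odd, takes finitely many values, and satisfies $\int f^2g=1$. The binning and the settings enter through

$$\beta=\int xf(x)g(x)\,dx>0,\qquad \kappa=\frac1{\cos^2(\pi/2M)}.$$

Sign binning has $\beta^2=2/\pi$. Fine binning brings $\beta$ arbitrarily close to $1$.

The test assumes only that the detectors are separate systems, each of which learns its own setting and no other. This applies also to detectors at the same site, as in the broadcast Bell scenario [11]. The beam splitters need not be trusted, since they are local and cannot entangle different sites.

The splitting is necessary, as Appendix C shows.

**Result 1.** *For the state (1) with one detector per site, the statistics (2) have a local hidden-variable model for all phases and all $\eta$.*

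Many detectors help for the following reason. The $M$ quadratures of a mode obey $M-2$ linear relations, which an untrusted device need not respect. The statistics of many detectors are invariant under shifts along these relations, and averaging over the shifts turns any model into one that respects them. Such a model lives in phase space, where it conflicts with the negative Wigner function of the photon.

## Reducing the settings to phase space

We need two facts. For $s\in\mathbb R^M$, put $z(s)=\sum_ks_ke_k$ with $e_k=(\cos\varphi_k,\sin\varphi_k)$.

**Fact A.** *Let $K$ be a real positive semidefinite $M\times M$ matrix with unit diagonal, and let $\epsilon>0$. There is a linear map $S:\mathbb R^2\to\mathbb R^M$ with*

$$z(Sy)=y,\qquad (Sy)^T(K+\epsilon)(Sy)\le(1+\epsilon)\kappa|y|^2.\tag{3}$$

Let $Sy$ minimize the norm $\|s\|^2=s^T(K+\epsilon)s$ subject to $z(s)=y$. The minimizer is linear in $y$. Any $y$ lies between two adjacent vectors among the $\pm e_k$, and is a combination of them with nonnegative coefficients whose sum is at most $\sqrt\kappa\,|y|$. Each basis vector of $\mathbb R^M$ has norm $\sqrt{1+\epsilon}$, so the triangle inequality gives (3).

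Next, let $\rho$ be the state of the source mode before any splitting, with bounded photon number, and let $R=(X,P)$. Define

$$h(y)=\langle{:}e^{\beta y\cdot R}{:}\rangle_\rho,\qquad \int W_t(r)\,e^{y\cdot r}d^2r=\langle{:}e^{y\cdot R}{:}\rangle_\rho\;e^{t|y|^2/2}.$$

The function $W_t$ is a polynomial times a Gaussian, and $W_1$ is the Wigner function. For the lossy photon,

$$h(y)=1+\eta\beta^2|y|^2,\qquad W_t(0)=\frac{1-2\eta/t}{2\pi t}.\tag{4}$$

**Fact B.** *If $W_{\tau/\beta^2}$ is negative somewhere, there are finitely many points $y_a\in\mathbb R^2$ and real numbers $v_a$ with*

$$\sum_{a,b}v_av_b\,e^{\tau y_a\cdot y_b}\,h(y_a+y_b)<0.\tag{5}$$

With $W=W_{\tau/\beta^2}$, the sum equals $\int W\psi^2$, where $\psi(r)=\sum_av_ae^{\beta y_a\cdot r-\tau|y_a|^2/2}$. Such functions are dense in $L^2(|W|d^2r)$, by uniqueness of the Laplace transform. Approximating the indicator function of $\{W<0\}$ gives (5).

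## Evaluating the bound for local models

We begin with the simplest case: equal amplitudes, $M\ge3$, and the sign binning of Ref. [1]. Let $A_j\in\{\pm1\}^M$ list the outcomes of detector $j$ for its $M$ settings, and consider

$$G(s)=\Big\langle\prod_{j=1}^N\big(1+s\cdot A_j/\sqrt N\big)\Big\rangle .$$

Each term of the expanded product involves at most one setting per detector, so $G$ is measurable. By Eq. (2), the only nonzero correlators are $\langle A_{jk}A_{j'l}\rangle=\frac{4\eta}{\pi N}\cos(\varphi_k-\varphi_l)$. The photon therefore gives

$$G(s)=1+\frac{2\eta}{\pi}\Big(1-\frac1N\Big)|z(s)|^2.\tag{6}$$

Let $I_L(y)$ be the integral of $G$ over the $(M-2)$-dimensional disc of radius $L$ in $\{s:z(s)=y\}$, centred on the point nearest the origin. Choose $\epsilon>0$, points $y_a$ and reals $v_a$. Put $\tau=(1+\epsilon)\kappa$, and let $C^\pm_{ab}\ge0$ be the positive and negative parts of the number $v_av_be^{\tau y_a\cdot y_b}$. Finally, take

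$$D=\sqrt{\tau/\epsilon}\,\max_{a,b}|y_a+y_b|,\qquad L>D,\qquad \Lambda=\sqrt M(L+2D).$$

For $N\ge4\Lambda^2$, every local model obeys the Bell inequality

$$\sum_{a,b}C^-_{ab}\,I_{L-D}(y_a+y_b)\;\le\;e^{2\Lambda^3/\sqrt N}\sum_{a,b}C^+_{ab}\,I_{L+D}(y_a+y_b).\tag{7}$$

By linearity it suffices to prove this for a deterministic strategy. Put $\xi=N^{-1/2}\sum_jA_j$ and $K=N^{-1}\sum_jA_jA_j^T$. On all the discs $|s\cdot A_j|\le\Lambda$. Since $|\ln(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le\frac12$, the function $G$ agrees there with

$$\tilde G(s)=e^{s\cdot\xi-s^TKs/2}$$

within a factor $e^{\pm\Lambda^3/\sqrt N}$. Take $S$ from Fact A. For every $u$,

$$e^{\tau y_a\cdot y_b}\,\tilde G\big(u+S(y_a+y_b)\big)=d_ad_b\;e^{y_a^T(\tau-S^TKS)y_b},\qquad d_a=\frac{\tilde G(u+Sy_a)}{\tilde G(u)^{1/2}}.$$

This matrix is positive semidefinite by the Schur product theorem, because $S^TKS\le\tau$. Contract it with $v_av_b$ and integrate over $u\in\ker z$ with $|u|\le L$. By (3), $|S(y_a+y_b)|\le D$. Each resulting disc thus contains the centred disc of radius $L-D$ and lies inside the one of radius $L+D$. Since $\tilde G>0$, inequality (7) follows.

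The quantum value (6) is constant on each disc. If $\eta>\pi\kappa/4$, Eq. (4) and Fact B provide, for small $\epsilon$, points and coefficients that satisfy (5). Taking $L$ large and then $N$ large violates (7).

**Result 2.** *With equal amplitudes and $M$ settings, the sign-binned statistics violate a Bell inequality for all large $N$ if $\eta>\pi\kappa/4$, and are local for every $N$ otherwise. With unrestricted binning the same holds with the threshold $\kappa/2$.*

The violation for fine binning is a case of Result 3 below, and the local models are in Appendix B. In particular, the four sign-binned quadratures $X$, $P$, $X\pm P$ of Ref. [1] give a violation for $\eta>\pi/(2+\sqrt2)\approx0.92$. Three finely binned quadratures do so for $\eta>2/3$.

## Witnessing single-photon entanglement

A Bell violation among the detectors could come from entanglement inside one site. To certify entanglement between sites, we must allow each site arbitrary quantum resources.

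For $\max_iw_i\le p<1$, call a model *$p$-separable* if its state is a mixture of states that are each a product over some partition of the sites into blocks of weight at most $p$. The dimensions, the measurements and the entanglement inside a block are arbitrary, as in Ref. [12]. We use $p=0$ to denote local hidden-variable models for the $N$ detectors.

**Result 3.** *If*

$$\eta\,\beta^2\cos^2\frac{\pi}{2M}>\frac1{2-p},\tag{8}$$

*then for every sufficiently large $n$ the binned statistics violate a linear inequality that all $p$-separable models obey. Conversely, let $p$ be zero or the weight of some set of sites. If $\eta\le1/(2-p)$, a $p$-separable model reproduces (2) for every $n$ and all phases.*

The two parts are proved in Appendices A and B. Since $\beta^2\cos^2(\pi/2M)$ can be made arbitrarily close to $1$, the following thresholds are exact.

| Property certified (equal weights) | $p$ | Possible if and only if |
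|---|---|---|
| Entanglement of the state (1) between Alice and Bob | $1/2$ | $\eta>2/3$ |
| Genuine $m$-partite entanglement | $1-1/m$ | $\eta>m/(m+1)$ |
| Some entanglement among $m$ sites | $1/m$ | $\eta>m/(2m-1)$ |
| Bell nonlocality among the detectors | $0$ | $\eta>1/2$ |

The first line makes the certification of Ref. [1] device independent. The second answers the question raised there. The model behind the converse uses honest detectors in one block, so trusting that block would not lower the threshold.

For comparison, a CHSH test on the state (1) needs $\eta>0.826$ with displacements and on–off detectors [6], and $\eta>1/\sqrt2$ with ideal qubit measurements [5]. For large W states, two ideal qubit measurements per party were shown to tolerate the loss of a fraction $2/5$ of the parties [13]. Here homodyning tolerates any fraction below $1/2$.

## Including higher photon numbers

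Appendix A proves the first part of Result 3 for any source $\rho$ of bounded photon number. Condition (8) is then replaced by

$$W_t\ \text{is negative somewhere, for}\quad t=\frac{\kappa}{\beta^2(1-p/2)}.\tag{9}$$

For a source with photon-number probabilities $p_l$, one has $W_t(0)\propto\sum_lp_l(1-2/t)^l$. The entanglement between two balanced sites can thus be certified whenever $p_0-p_1/2+p_2/4-\dots<0$. Taking $p=0$ gives the following.

**Result 4.** *Divide a single-mode state of bounded photon number evenly among $N$ homodyne detectors. It violates a Bell inequality for some $N$ if and only if its Wigner function is somewhere negative.*

Necessity is Bell's observation that a nonnegative Wigner function is a local model for quadratures [14]. Sufficiency follows from (9), because $W_t$ is continuous in $t$ and $t$ can be brought arbitrarily close to $1$. Negativity was known to be equivalent to contextuality when joint quadratures of several modes are measured [15]. Result 4 uses only local ones.

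## Conclusion

Single-photon entanglement, bipartite or genuinely multipartite, can be certified with untrusted beam splitters and homodyne detectors, and we have determined exactly how much loss this allows.

These are results of principle. The constants in (7) are crude, and we expect the $N$ they require to be far beyond experiment. The proof of Result 3 gives no value of $n$. Trusted witnesses [1,2] remain the practical tool: they need two detectors, tolerate more loss, and locate the entanglement in the Fock basis. The main open question is the smallest number of detectors that gives a violation.

## Appendix A: Witnessing entanglement with untrusted quantum devices

We show that, under (9), the observed statistics lie outside the closure of the $p$-separable set for all large $n$. This set is convex and lies in a finite-dimensional space, so a separating hyperplane then gives the inequality. For the photon, (9) follows from (8) by Eq. (4).

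Two ingredients have precedents. Sums of many local observables behave as bosonic quadratures [16]. For trusted modes, partial transposition limits the negativity of the centre-of-mass mode [17]. Here the commutators of the collective quadratures are unknown, and may be correlated with the state.

### Measured quantities

By adding a local ancilla to each detector, we may take its measurements to be projective. Let $A_{jk}$ be the observable of detector $j$ for setting $k$, so that $\|A_{jk}\|\le\max|f|$. For real $s=(s^1,\dots,s^m)\in\mathbb R^{mM}$ and $j$ at site $i$, define

$$F_j(s)=1+\frac{s^i\cdot A_j}{\sqrt n},\qquad \Gamma(s)=\prod_jF_j(s),\qquad K^i_{kl}=\frac1n\sum_{j\in i}A_{jk}A_{jl}.$$

Put $K=\bigoplus_iK^i$ and $Z(s)=\sum_i\sqrt{w_i}\,z(s^i)$. Both $\langle\Gamma(s)\rangle$ and $\langle(K^i_{kk}-1)^2\rangle$ are linear functions of the observed probabilities. In the actual experiment, as $n\to\infty$,

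$$\langle\Gamma(s)\rangle\to h(Z(s)),\qquad\langle(K^i_{kk}-1)^2\rangle\to0.\tag{A1}$$

For the first limit, take matrix elements between coherent states $|\alpha\rangle,|\alpha'\rangle$ of the source. These split into products of coherent states, and

$$\frac{\langle c_j\alpha|f(X_\theta)|c_j\alpha'\rangle}{\langle c_j\alpha|c_j\alpha'\rangle}=\beta c_j(\bar\alpha e^{i\theta}+\alpha'e^{-i\theta})+O(1/n).$$

Hence $\langle\alpha|\Gamma(s)|\alpha'\rangle\to\langle\alpha|{:}e^{\beta Z(s)\cdot R}{:}|\alpha'\rangle$, uniformly for bounded $\alpha,\alpha'$. The Fock matrix elements are Taylor coefficients of the corresponding entire functions, so they converge too.

For the second limit, any two modes contain $O(1/n)$ photons on average. Their state tends to the vacuum, in which the values of $f^2$ are independent and have mean $1$.

Suppose now that the statistics lie in the closure of the $p$-separable set for infinitely many $n$. Choosing close enough approximations, we obtain a sequence of $p$-separable models that satisfies (A1) for every $s$. All limits below are taken along one free ultrafilter on this sequence.

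Write the state of each model as $\sum_\pi\varrho_\pi$, where the unnormalized state $\varrho_\pi$ is separable over the partition $\pi$. There are finitely many partitions. Until the last step we fix $\pi$ and take expectations in $\varrho_\pi$.

### The matrix $K$ becomes classical

The entries of $K$ are bounded, satisfy $K_{kl}^\dagger=K_{lk}$, and have commutators of norm $O(1/n)$. Modulo sequences whose norm tends to zero, they generate a commutative C\*-algebra. By Gelfand's theorem, $\Phi(K)$ is then defined, up to $o(1)$ in norm, for every continuous function $\Phi$ on $\mathcal K$. Here $\mathcal K$ is the compact set of block-diagonal positive semidefinite complex matrices with entries bounded by $\max f^2$.

Factors with different $j$ commute, and each $F_j=1+O(n^{-1/2})$ is positive for large $n$. Moreover,

$$F_j(s)F_j(s')=F_j(s+s')+\tfrac1n(s^i\cdot A_j)(s'^i\cdot A_j).$$

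For fixed $s,s'$ and polynomial $\Phi$, this gives three estimates:

1. $\Gamma(s)^2\le C_s\Gamma(2s)$, because $F_j(s)^2\le(1+O(1/n))F_j(2s)$.
2. $\Gamma(s)\Phi(K)\Gamma(s)^{-1}=\Phi(K)+o(1)$, because conjugation changes each $A_{jk}A_{jl}$ by $O(n^{-1/2})$.
3. $\Gamma(s)\Gamma(s')\Gamma(s+s')^{-1}=e^{s^TKs'}+o(1)$, because its $j$-th factor is $\exp[(s^i\cdot A_j)(s'^i\cdot A_j)/n]+O(n^{-3/2})$.

By estimate 1 and (A1), $\langle\Gamma(s)^2\rangle$ stays bounded. The Cauchy–Schwarz inequality then shows that

$$\mu_{s,s'}(\Phi)=\lim\,\langle\Gamma(s)\Phi(K)\Gamma(s')\rangle$$

is a bounded functional of $\Phi$, that is, a complex measure on $\mathcal K$. For any finite family $s_a$, the matrix of measures $[\mu_{s_a,s_b}]$ is positive semidefinite by construction.

Estimates 2 and 3 give

$$\Gamma(s)\Phi(K)\Gamma(s')=\big[\Phi(K)e^{s^TKs'}+o(1)\big]\Gamma(s+s').$$

The error term has vanishing expectation, again by Cauchy–Schwarz. Writing $\mu_s=\mu_{0,s}$, we obtain

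$$\mu_{s,s'}=e^{s^TKs'}\mu_{s+s'}.\tag{A2}$$

The case $s=s'$ shows that every $\mu_s$ is a positive measure. The second limit in (A1) and Cauchy–Schwarz give $(K^i_{kk}-1)\mu_s=0$. So $\mu_s$ is supported on the compact set $\mathcal K_1\subset\mathcal K$ of matrices with unit diagonal.

### Partial transposition

Assign a sign $\sigma_B=\pm1$ to each block of $\pi$, and let $T$ be the union of the blocks with $\sigma_B=-1$. Let $K^\sigma$ be $K$ with $K^i$ complex conjugated for $i\in T$.

Transpose both the state and the observables on $T$. By separability this is again a valid model, with the same statistics, so it has measures $\mu'_s$ obeying (A2). Transposition reverses operator products and exchanges $K^i_{kl}$ with $K^i_{lk}$. For a monomial $\Phi$, therefore,

$$\mu'_s(\Phi)=\lim\,\langle\Gamma(s_T)\Phi(K^\sigma)\Gamma(s-s_T)\rangle=\int\Phi(K^\sigma)\,d\mu_s .$$

Here $s_T$ is the part of $s$ on $T$. The last step uses (A2) and $s_T^TK(s-s_T)=0$. We conclude that, for every $\sigma$,

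$$\big[e^{s_a^TK^\sigma s_b}\,\mu_{s_a+s_b}\big]_{a,b}\ \ge0.\tag{A3}$$

### Choosing the collective quadratures

By (9) and continuity, we can fix $\tau>\kappa/(1-p/2)$ such that $W_{\tau/\beta^2}$ is negative somewhere. Fix also $\epsilon>0$ with $\kappa'=(1+\epsilon)\kappa<\tau(1-p/2)$.

We claim that for every $K\in\mathcal K_1$ there are signs $\sigma$ and a real linear map $S:\mathbb R^2\to\mathbb R^{mM}$ with

$$Z(Sy)=y,\qquad S^TK^\sigma S<\tau.\tag{A4}$$

For $p=0$ all the observables commute, and we restrict $\mathcal K_1$ to real matrices.

Apply Fact A to $\operatorname{Re}K^i$, obtaining a map $S_i$. Write

$$S_i^TK^iS_i=q_i+\hbar_i\begin{pmatrix}0&\mathrm i\\-\mathrm i&0\end{pmatrix},$$

with $q_i$ real and $q_i\le\kappa'$. Positivity gives $|\hbar_i|\le\kappa'$. The number $\hbar_i$ is the unknown commutator at site $i$, and transposition changes its sign.

Put $\hbar_B=\sum_{i\in B}w_i\hbar_i$. Choose the signs so that $\Delta=\sum_B\sigma_B\hbar_B$ is nonnegative and as small as possible.

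Suppose that $\Delta>0$. Then some block $B_0$, of weight $w\le p$, has $b=\sigma_{B_0}\hbar_{B_0}\in(0,\kappa'w]$. We have $\Delta\le b$, since otherwise flipping $\sigma_{B_0}$ would lower $|\Delta|$. Define $\lambda\in[\frac12,1]$ and $\Delta'$ by

$$\lambda^2=\max\{\tfrac14,\,1-\Delta/b\},\qquad\Delta'=\Delta-(1-\lambda^2)b.$$

If $\lambda>\frac12$ then $\Delta'=0$, and if $\lambda=\frac12$ then $0\le\Delta'\le b/4$. In both cases $0\le\Delta'\le\kappa'w\lambda(1-\lambda)$.

If $\Delta=0$, which always holds for $p=0$, take $B_0$ empty, $w=\Delta'=0$ and $\lambda=1$.

Now put $\nu=1-w+\lambda w\ge1-p/2$. Let $t_i=\lambda/\nu$ on $B_0$ and $t_i=1/\nu$ elsewhere, and define $(Sy)^i=t_i\sqrt{w_i}\,S_iy$. Then $Z(Sy)=\sum_iw_it_i\,y=y$, and

$$S^TK^\sigma S\le\frac{\kappa'(1-w+\lambda^2w)+\Delta'}{\nu^2}\le\frac{\kappa'}{\nu}<\tau.$$

This proves (A4).

### Averaging over the unobserved directions

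The inequality in (A4) is strict and $\mathcal K_1$ is compact. We can therefore divide $\mathcal K_1$ into finitely many Borel sets $\Omega$, on each of which a single pair $(\sigma,S)$ works.

Fix $\Omega$, finitely many points $y_a$, and $u\in\ker Z$. With $s_a=u/2+Sy_a$ and $\ell_a=u^TK^\sigma Sy_a/2$, we have

$$\tau y_a\cdot y_b-s_a^TK^\sigma s_b=-\tfrac14u^TK^\sigma u-\bar\ell_a-\ell_b+y_a^T(\tau-S^TK^\sigma S)y_b .$$

For $K\in\Omega$, the entrywise exponential of this matrix is positive semidefinite. Write (A3) as a matrix of densities with respect to a common measure, multiply it entrywise by this exponential, and integrate over $\Omega$. The Schur product theorem gives

$$\big[e^{\tau y_a\cdot y_b}\,\mu_{u+S(y_a+y_b)}(\Omega)\big]_{a,b}\ge0.\tag{A5}$$

It remains to remove the dependence on $S$. By (A1), $0\le\mu_s(\Omega)\le h(Z(s))$, so the entries of (A5) are bounded functions of $u$. Like every abelian group, $\ker Z$ has an invariant mean: a positive, normalized, translation-invariant linear functional on its bounded functions. Define

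$$H_{\pi,\Omega}(y)=\operatorname*{mean}_{u\in\ker Z}\ \mu_{u+s}(\Omega),\qquad\text{where } Z(s)=y.$$

By invariance, this does not depend on the choice of $s$.

Choosing $s=Sy$ shows that $[e^{\tau y_a\cdot y_b}H_{\pi,\Omega}(y_a+y_b)]\ge0$. Choosing the same $s$ for all $\pi$ and $\Omega$, and using (A1), shows that $\sum_{\pi,\Omega}H_{\pi,\Omega}=h$. Hence $[e^{\tau y_a\cdot y_b}h(y_a+y_b)]\ge0$ for every finite set of points. This contradicts Fact B and completes the proof.

## Appendix B: Models that reach the thresholds

### Converse of Result 3

We use the standard fact that a heterodyne measurement simulates homodyning at efficiency $1/2$ for all phases at once [18]. One projects the heterodyne outcome on the chosen direction and rescales it.

Let $B$ be a set of sites of weight $p$, empty if $p=0$. Prepare a photon with amplitudes $\sqrt\eta\,c_j$ in $B$ and $\sqrt{2\eta}\,c_j$ outside $B$, and prepare the vacuum with the remaining probability. This is possible when $\eta p+2\eta(1-p)\le1$, that is, when $\eta\le1/(2-p)$. Ideal homodyning in $B$ and half-efficient homodyning outside $B$ then reproduce (2).

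The heterodyne measurements outside $B$ can be made before any setting is chosen. Those detectors then hold only classical data, so the model is $p$-separable.

### Local models for Result 2

Let $\chi$ be a shared angle, uniform on $\{(l+\frac12)\pi/M:l=0,\dots,M-1\}$. Detector $j$, with phase $\theta_j\in\{\varphi_k\}$, computes $u_j=\sqrt\kappa\cos(\theta_j-\chi)$. Then $|u_j|\le1$, and the average of $u_ju_l$ is $\frac\kappa2\cos(\theta_j-\theta_l)$.

For $\eta\le\kappa/2$, draw shared variables $x'_j$ from (2) with all phases equal and with efficiency $\eta'=2\eta/\kappa$. Detector $j$ outputs $u_jx'_j$ plus centred Gaussian noise of variance $1-u_j^2$. This preserves $g$, and multiplies the terms $x_j$ and $x_j^2-1$ in (2) by $u_j$ and $u_j^2$ respectively. Averaging over $\chi$ gives (2) with efficiency $\eta$.

For sign binning and $\eta\le\pi\kappa/4$, put $\eta'=4\eta/(\pi\kappa)$. Draw shared signs $\sigma_j$ with probability $2^{-N}[1-\eta'+\eta'(\sum_jc_j\sigma_j)^2]$. Detector $j$ keeps its sign with probability $(1+u_j)/2$ and flips it otherwise. The outcomes have the distribution

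$$2^{-N}\Big[1+\frac{2\eta}\pi\sum_{j\ne l}c_jc_l\sigma_j\sigma_l\cos(\theta_j-\theta_l)\Big],$$

which is the sign-binned form of (2).

## Appendix C: A local model for two detectors

### The model

The vacuum statistics are local, so it suffices to treat $\eta=1$. In this appendix $\beta=\sqrt{2/\pi}$. On $r\ge0$, define the probability densities $\gamma(r)=\beta e^{-r^2/2}$ and $\omega(r)=re^{-r^2/2}$.

Write the two outcomes as $\sigma r$ and $\sigma'r'$, with signs $\sigma,\sigma'$. Equation (2) becomes

$$\frac{\beta^2}4P_1(r,r')\big[1+\sigma\sigma'\cos(\theta_A-\theta_B)\big]+\frac{1-\beta^2}4P_2(r,r'),\tag{C1}$$

where

$$P_1=\omega(r)\omega(r'),\qquad P_2=\frac{\gamma(r)\gamma(r')(r-r')^2}{2(1-\beta^2)}$$

are symmetric probability densities. We show below that there is a random triple $(r_0,r_1,r_2)$ such that the pair $(r_0,r_k)$, put in random order, has the density $P_k$ for $k=1,2$.

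The parties share this triple, a uniform angle $\chi$, and a fair bit that names one of them the leader. The other party, with phase $\theta'$, outputs $r_0\operatorname{sgn}\cos(\theta'-\chi)$. The leader, with phase $\theta$, outputs $r_1\operatorname{sgn}\cos(\theta-\chi)$ with probability $|\cos(\theta-\chi)|$, and otherwise outputs $r_2$ with a uniformly random sign.

The rule for the signs is the planar version of the detection-loophole model of Gisin and Gisin [19]. Here the events that their model discards supply the second term of (C1).

The average of $|\cos(\theta-\chi)|$ is $\beta^2$, and that of $\cos(\theta-\chi)\operatorname{sgn}\cos(\theta'-\chi)$ is $\beta^2\cos(\theta-\theta')$. Terms linear in a single sign vanish under $\chi\to\chi+\pi$. The leader's two options therefore produce exactly the two terms of (C1).

### Existence of the triple

From a pair drawn from $P_k$, select one member by a randomized rule that ignores their order. Such a rule is a function $0\le q\le1$ with $q(r,r')+q(r',r)=1$, and the selected member has the density $2\int q(r,r')P_k(r,r')\,dr'$. The rules form a convex weak-\* compact set, so these densities form a convex weakly compact set $\mathcal P_k\subset L^1$.

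If $\mathcal P_1$ and $\mathcal P_2$ intersect, draw $r_0$ from a common density. Then draw $r_1$ and $r_2$ from the conditional laws of the unselected members. This is the required triple.

If they are disjoint, a bounded function $\psi$ separates them strictly. Optimizing the two rules gives

$$\mathbb E_{P_2}\min\{\psi(r),\psi(r')\}>\mathbb E_{P_1}\max\{\psi(r),\psi(r')\}.$$

Some level set $E=\{\psi>c\}$ then satisfies $P_2(E\times E)>2t-t^2$, where $t=\int_E\omega$.

We rule this out. Put $J_k=\int_Er^k\gamma$, so that $J_1=\beta t$ and $P_2(E\times E)=(J_0J_2-J_1^2)/(1-\beta^2)$. It suffices to show that

$$\tfrac14(J_0+J_2)^2\le2(1-\beta^2)t+(2\beta^2-1)t^2.\tag{C2}$$

*Case $t\ge1/8$.* Integrating $1+r^2\ge2r$ over the complement of $E$ gives $J_0+J_2\le2-2\beta(1-t)$. The right side of (C2) exceeds $[1-\beta(1-t)]^2$ by

$$(1-\beta)(1-t)\big[2\beta-(1+\beta)(1-t)\big].$$

This is nonnegative because $\beta>7/9$ and $1-t\le7/8$.

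*Case $t\le1/8$.* Split $E$ at $r=1$ into a lower part $E_1$ and an upper part $E_2$, of $\omega$-measures $t_1$ and $t_2$. A density bounded by $\beta$ on $r\ge0$, with mass $J$, has first moment at least $J^2/(2\beta)$. Hence $\int_{E_1}\gamma\le\beta\sqrt{2t_1}$.

Hölder's inequality and $\int r^4\omega=8$ give

$$\int_{E_2}r^2\gamma=\beta\int_{E_2}r\,\omega\le\beta\,8^{1/4}t_2^{3/4}\le\beta\sqrt{t_2}.$$

The two remaining contributions satisfy $\int_{E_1}r^2\gamma+\int_{E_2}\gamma\le J_1=\beta t$. Altogether,

$$J_0+J_2\le\beta\big(\sqrt{2t_1}+\sqrt{t_2}+t\big)\le\beta\big(\sqrt3+8^{-1/2}\big)\sqrt t\le1.67\sqrt t .$$

The left side of (C2) is thus at most $0.70\,t$, while the right side is at least $0.72\,t$. This proves (C2), and with it Result 1.
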